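\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtcolorbox{theorembox}[1]{colback=green!5,colframe=green!50!black,title=\textbf{#1}}
\newtcolorbox{assumptionbox}[1]{colback=blue!5,colframe=blue!50!black,title=\textbf{#1}}
\newtcolorbox{choicebox}[1]{colback=orange!5,colframe=orange!50!black,title=\textbf{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\id}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\title{A Global Canonical Action for Multi-Field Perturbations\\
Through a Curvature-Driven Bounce in Closed FRW Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the exact reduced action for scalar perturbations of a general sigma model in a closed ($K=+1$) Friedmann--Robertson--Walker universe. It holds for any number of fields, any field-space metric and potential, any turn rate and every harmonic $\ell\geq2$. It is an ordinary Klein--Gordon action, with unit kinetic and gradient terms and a mass matrix that does not depend on $\ell$. The canonical variable is $q=\delta\phi+\mu\dot\phi\,\Phi$, where $\mu$ solves a single background Riccati equation. We prove that this equation has a solution over the entire life of every background. The action therefore stays smooth when the Hubble rate, the field velocity, or both vanish.

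From this action we construct Hadamard states and prove two-sided bounds on the power-spectrum matrix through the bounce. The bounds apply to all harmonics and do not involve the turn rate. For the fiducial Starobinsky-plateau bounce of Kravchenko, in a specified vacuum, the curvature power four e-folds after exit lies within $1.7\%$ of $H^4/(4\pi^2\dot\phi^2)$ for every $2\leq\ell\leq10^7$. Moving the preparation of that vacuum across the bounce changes any variance by a factor of at most $e^{0.21/(\ell+1)}$, with no upper limit on $\ell$.

These are theorems of linear perturbation theory. They do not select a unique vacuum.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Positive spatial curvature allows a universe filled with ordinary scalar fields to pass from contraction to inflation within General Relativity. Perturbations of such bounces have long been studied \cite{GordonTurok,MartinPeter}. Kravchenko \cite{Kravchenko} recently treated a two-field model with a curved field space. On turning trajectories, that work checks numerically that the Newtonian-gauge equations can be continued across $H=0$ for 64 combinations of background and harmonic. It obtains a reduced action only on a trajectory without turns. That action requires $\dot\phi\neq0$ at the bounce, the positivity of its coefficients is tested on a grid with ten harmonics, and its gradient-to-kinetic ratio is about $3\times10^5$ at $H=0$. A reduced action on turning backgrounds, quantum states for those backgrounds, and control of high harmonics are left open.

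Other recent studies of closed bounces use one field. Easson \cite{Easson} verifies regularity numerically for $2\leq\ell\leq59$, and Huang \cite{Huang} gives piecewise approximations to the spectrum. The standard reduced actions in curved space \cite{Bonga,Akama,Handley} are spatially non-local. A local equation exists for the Bardeen potential divided by the field velocity \cite{Garriga}, but it is singular when the field stops. Another single-field reduction has a kinetic factor that can change sign \cite{KLT}, and canonical transformations have been used to modify that factor \cite{Koehn}.

The closest precedent is the work of Letey, Shumaylov, Agocs, Handley, Hobson and Lasenby \cite{Letey}. For one field in curved space, they use an auxiliary background equation to build a curvature variable that obeys a canonical wave equation and is unique up to one parameter. Their purpose is to set initial conditions, for which they rely on local existence of the auxiliary solution. The idea of an auxiliary background equation, and the resulting single-field wave equation, are theirs. What is added here is the extension to arbitrary sigma models with turns, global existence, regularity at zeros of $H$ and of the field velocity, and quantitative control of the spectrum. The flat multi-field theory \cite{SasakiStewart,GNvT,Gordon} is recovered as a special case.

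\paragraph{Provenance of numerical values.}
No numerical integration is used. The constants in our bounds follow from the inequalities of Appendix~\ref{app:plateau}. Numbers attributed to \cite{Kravchenko} are either model parameters or values quoted for comparison.

\medskip
We obtain three results. First, the reduced scalar dynamics is exactly that of Klein--Gordon fields with a smooth, harmonic-independent mass matrix (Theorem~1), and this description exists globally (Lemma~1). Its projection along and across the trajectory gives the adiabatic--entropy action on turning backgrounds sought in \cite{Kravchenko}. Second, the power-spectrum matrix and the Bogoliubov coefficients obey explicit bounds at every harmonic (Theorem~2), and Hadamard states exist (Proposition~2). Third, we evaluate the bounds on the fiducial bounce of \cite{Kravchenko} (Theorem~3).

\S\ref{sec:theory} separates assumptions from choices, and \S\ref{sec:model} treats the background. \S\ref{sec:pert} derives the action. \S\ref{sec:spectra} covers states and spectra, and \S\ref{sec:conclusions} lists the limitations. The appendices prove Theorems~2 and~3.

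\section{Theoretical Foundation with Epistemic Classification}
\label{sec:theory}

\begin{assumptionbox}{Physical Assumptions}
\textbf{Condition 1.} Einstein gravity is minimally coupled to finitely many scalars, with a smooth positive-definite field-space metric and a smooth potential.

\textbf{Condition 2.} The background is any smooth closed FRW solution with $a>0$ on an open time interval $I$.

\textbf{Condition 3.} Perturbations are linear and belong to the scalar harmonics $\ell\geq2$.
\end{assumptionbox}

\begin{choicebox}{Choices}
\textbf{Slicing.} The function $\mu$ of \S\ref{subsec:slicing} has one free initial value. Changing it changes the variable $q$ and leaves the physical solutions unchanged.

\textbf{State.} The power spectra refer to the finite-time vacuum of \S\ref{subsec:vacuum}. This is a physical input.
\end{choicebox}

\paragraph{Epistemic status summary.}
Theorem~1 needs only Conditions 1--3. In particular it assumes neither slow roll nor a small turn rate. Theorems~2 and~3 also depend on the choice of state.

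\section{The Cosmological Model}
\label{sec:model}

\subsection{Action and Field Space Geometry}

With $M_{\rm Pl}=1$ the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12G_{ab}\nabla_\mu\phi^a\nabla^\mu\phi^b-V(\phi)\right].
\end{equation}
We write field-space vectors in an orthonormal frame that is parallel-transported along the background. Covariant time derivatives then become ordinary ones. This frame remains smooth when the fields stop or turn. Set
\begin{equation}
v=\dot\phi,\qquad \dot\sigma=|v|,\qquad \kappa=\tfrac12|v|^2,\qquad
MQ=\nabla_Q\nabla V+\mathrm{Rm}(Q,v)v .
\end{equation}
The matrix $M$ is symmetric. The curvature tensor is signed so that, for two fields, it adds $K_G\dot\sigma^2$ to the entropy mass, where $K_G$ is the Gaussian curvature of field space.

\subsection{Background Evolution and the Slicing Function}
\label{subsec:slicing}

We display $K$ until the end of \S\ref{sec:pert}. The background obeys
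\begin{equation}
3H^2+\frac{3K}{a^2}=\kappa+V,\qquad \dot H=\frac K{a^2}-\kappa,\qquad \dot v+3Hv+\nabla V=0 .
\label{eq:bg}
\end{equation}
Differentiating the last equation and using $\mathrm{Rm}(v,v)v=0$ gives
\begin{equation}
\ddot v+3H\dot v+Mv=3\Bigl(\kappa-\frac K{a^2}\Bigr)v .
\label{eq:jacobi}
\end{equation}
A \emph{slicing function} is a solution of
\begin{equation}
\dot\mu=\kappa\mu^2+H\mu-1 .
\label{eq:riccati}
\end{equation}
For $K=0$ and $H\neq0$, one solution is $\mu=1/H$. Solutions of Riccati equations can blow up in finite time. Here the null energy condition $\kappa\geq0$ prevents this for suitable initial values.

\begin{theorembox}{Lemma 1 (Global existence)}
Let $t_0\in I$. If $\mu(t_0)\geq0$, the solution of \eqref{eq:riccati} exists at all earlier times in $I$, and
\begin{equation}
0<\frac{\mu(t)}{a(t)}\leq\frac{\mu(t_0)}{a(t_0)}+\int_t^{t_0}\frac{dt'}{a},\qquad t<t_0 .
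\label{eq:mubound}
\end{equation}
If $\mu(t_0)\leq0$, it exists at all later times. In particular, $\mu(t_0)=0$ gives a smooth solution on all of $I$.
\end{theorembox}

\begin{proof}
The function $m=\mu/a$ obeys $\dot m=a\kappa m^2-1/a$. It is strictly decreasing at each of its zeros. Hence $m(t_0)\geq0$ implies $m>0$ at earlier times, for as long as the solution exists. Integrating $\dot m\geq-1/a$ gives the upper bound in \eqref{eq:mubound}. The solution is therefore bounded on compact intervals and cannot blow up. If $m(t_0)\leq0$, the same argument gives $m(t_0)-\int_{t_0}^tdt'/a\leq m(t)<0$ for $t>t_0$.
\end{proof}

\section{Covariant Multi-Field Perturbations}
\label{sec:pert}

In Newtonian gauge the metric is $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)\gamma_{ij}dx^idx^j$, and $Q$ denotes the vector of field perturbations. We expand in real orthonormal harmonics of the unit three-sphere, whose Laplacian is $D^2$, and write
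\begin{equation}
n=\ell+1,\qquad \lambda=\ell(\ell+2)=n^2-1,\qquad \Lambda=\lambda-3K>0 .
\end{equation}
For $\ell\geq2$ this gauge can always be reached and leaves no residual freedom. The traceless Einstein equation has been used to equate the two potentials. The remaining linearised equations are \cite{KodamaSasaki,Kravchenko}
\begin{align}
\ddot Q+3H\dot Q+\Bigl(\frac\lambda{a^2}+M\Bigr)Q&=4v\dot\Phi-2\Phi\nabla V,\label{eq:KG}\\
\dot\Phi+H\Phi&=\tfrac12v\cdot Q,\label{eq:mom}\\
3H(\dot\Phi+H\Phi)+\frac\Lambda{a^2}\Phi&=-\tfrac12\bigl(v\cdot\dot Q-2\kappa\Phi+\nabla V\cdot Q\bigr),\label{eq:ham}\\
\ddot\Phi+4H\dot\Phi+(\dot H+3H^2)\Phi&=\tfrac12\bigl(v\cdot\dot Q-\nabla V\cdot Q\bigr).\label{eq:trace}
\end{align}

\subsection{The reduced phase space}

Define $P=\dot Q-v\Phi$.

\begin{theorembox}{Lemma 2 (Solution of the constraints)}
Equations \eqref{eq:KG}--\eqref{eq:trace} are equivalent to
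\begin{align}
\dot Q&=P+v\Phi,\qquad
\dot P+3HP=-\Bigl(\frac\lambda{a^2}+M-\tfrac32vv^\T\Bigr)Q+\dot v\,\Phi,\label{eq:QP}\\
\Phi&=-\frac{a^2}{2\Lambda}\bigl(v\cdot P-\dot v\cdot Q\bigr),\label{eq:poisson}
\end{align}
with unconstrained initial data $(Q,P)$. The symplectic form of the Einstein--matter action reduces to
\begin{equation}
\Omega=a^3(Q_1\cdot P_2-Q_2\cdot P_1).
\label{eq:symp}
\end{equation}
\end{theorembox}

\begin{proof}
Eliminate $\dot\Phi$ from \eqref{eq:KG} and \eqref{eq:ham} by means of \eqref{eq:mom}, and use $\nabla V=-\dot v-3Hv$. This gives \eqref{eq:QP} and \eqref{eq:poisson}.

Conversely, assume \eqref{eq:QP} and \eqref{eq:poisson}, and put $W=v\cdot P-\dot v\cdot Q$. By \eqref{eq:jacobi},
\[
\dot W+3HW=-\Bigl(\frac\lambda{a^2}-3\kappa\Bigr)v\cdot Q-3\Bigl(\kappa-\frac K{a^2}\Bigr)v\cdot Q=-\frac\Lambda{a^2}\,v\cdot Q .
\]
Since $\Phi=-a^2W/(2\Lambda)$, this is \eqref{eq:mom}. Reversing the elimination gives \eqref{eq:KG} and \eqref{eq:ham}. Applying $\partial_t+3H$ to \eqref{eq:mom} gives \eqref{eq:trace}.

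The ADM symplectic form is gauge invariant on solutions \cite{LeeWald}, so we may evaluate it in this gauge. The slices have extrinsic curvature $\theta h_{ij}$, with
\[
\delta\theta=-(\dot\Phi+H\Phi)=-\tfrac12v\cdot Q,\qquad \delta\sqrt h=-3a^3\Phi .
\]
The gravitational momentum is $\pi^{ij}=-\theta\sqrt h\,h^{ij}$, so $\pi^{ij}dh_{ij}=-2\theta\,d\sqrt h$. The gravitational part of $\Omega$ is therefore
\[
-3a^3\bigl(\Phi_1\,v\cdot Q_2-\Phi_2\,v\cdot Q_1\bigr).
\]
The covariant variation of the matter momentum is $a^3(P-3v\Phi)$. Connection terms drop out on antisymmetrisation. The matter part is therefore
\[
a^3(Q_1\cdot P_2-Q_2\cdot P_1)-3a^3\bigl(\Phi_2\,v\cdot Q_1-\Phi_1\,v\cdot Q_2\bigr).
\]
The terms containing $\Phi$ cancel in the sum.
\end{proof}

\subsection{The local canonical action}

The system of Lemma~2 is regular, but it is non-local because of the factor $1/\Lambda$. Displacing the time slices by $\mu\Phi$ removes that factor from the evolution equations.

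\begin{theorembox}{Theorem 1 (Exact reduced action)}
Let $\mu$ be a slicing function, and define
\begin{align}
q&=Q+\mu v\Phi,\label{eq:q}\\
\M&=M+\mu\bigl(v\,\nabla V^\T+\nabla V\,v^\T\bigr)+\bigl(4H\mu-1-\kappa\mu^2\bigr)vv^\T.\label{eq:mass}
\end{align}
For every $\ell\geq2$, the map \eqref{eq:q} is a linear bijection from the scalar solutions modulo gauge onto the solutions of
\begin{equation}
\ddot q+3H\dot q+\Bigl(\frac\lambda{a^2}+\M\Bigr)q=0 .
\label{eq:main}
\end{equation}
Its inverse is
\begin{equation}
\Phi=-\frac{a^2}{2\Lambda}\bigl(v\cdot\dot q-\dot v\cdot q-\kappa\mu\,v\cdot q\bigr),\qquad Q=q-\mu v\Phi,
\label{eq:inverse}
\end{equation}
and it takes $\Omega$ to $a^3(q_1\cdot\dot q_2-q_2\cdot\dot q_1)$. The reduced action is thus, up to boundary terms,
\begin{equation}
S^{(2)}=\frac12\int dt\,d^3x\sqrt\gamma\,a^3\left[|\dot q|^2-\frac{|Dq|^2}{a^2}-q\cdot\M q\right].
\label{eq:action}
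\end{equation}
Conversely, for a general smooth $\mu$, the momentum $a^3\dot q$ is conjugate to $q$ only if \eqref{eq:riccati} holds wherever $v\neq0$.
\end{theorembox}

\begin{proof}
Let $\mu$ be arbitrary at first, and put
\[
p=P+\mu\dot v\,\Phi,\qquad \Delta=\kappa\mu^2+H\mu-1-\dot\mu .
\]

\emph{Step 1: the change of variables is canonical.} We have $v\cdot p-\dot v\cdot q=v\cdot P-\dot v\cdot Q$. Hence
\begin{equation}
\frac\Lambda{a^2}\Phi=-\tfrac12(v\cdot p-\dot v\cdot q),
\label{eq:poisson2}
\end{equation}
and $(Q,P)\mapsto(q,p)$ is invertible. Moreover, $q_1\cdot p_2-q_2\cdot p_1$ differs from $Q_1\cdot P_2-Q_2\cdot P_1$ by
\[
\mu\Phi_2(\dot v\cdot Q_1-v\cdot P_1)-\mu\Phi_1(\dot v\cdot Q_2-v\cdot P_2),
\]
which vanishes by \eqref{eq:poisson}.

\emph{Step 2: the evolution equations.} Equation \eqref{eq:mom} and $v\cdot Q=v\cdot q-2\kappa\mu\Phi$ give
\[
\frac d{dt}(\mu\Phi)=\tfrac12\mu\,v\cdot q-(1+\Delta)\Phi .
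\]
With $B=\tfrac12\mu vv^\T$, the first equation of \eqref{eq:QP} becomes
\begin{equation}
\dot q=p+Bq-\Delta\,v\Phi .
\label{eq:qdot}
\end{equation}
The second becomes
\begin{align*}
\dot p+3Hp={}&-\Bigl(\frac\lambda{a^2}+M-\tfrac32vv^\T\Bigr)q+\tfrac12\mu\dot v\,(v\cdot q)-\Delta\,\dot v\Phi\\
&+\mu\Phi\Bigl[\Bigl(\frac\lambda{a^2}-3\kappa\Bigr)v+\ddot v+3H\dot v+Mv\Bigr].
\end{align*}
By \eqref{eq:jacobi}, the square bracket equals $\Lambda v/a^2$. This is exactly the factor that cancels the denominator of $\Phi$. Using \eqref{eq:poisson2},
\begin{equation}
\dot p+3Hp=-\Bigl(\frac\lambda{a^2}+M-\tfrac32vv^\T\Bigr)q+\tfrac12\mu(\dot vv^\T+v\dot v^\T)q-Bp-\Delta\,\dot v\Phi .
\label{eq:pdot}
\end{equation}

\emph{Step 3: the second-order equation.} Now let $\Delta=0$, so that $\Phi$ disappears from \eqref{eq:qdot} and \eqref{eq:pdot}. Differentiating \eqref{eq:qdot},
\[
\ddot q+3H\dot q=\dot p+3Hp+Bp+(\dot B+3HB+B^2)q .
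\]
The terms $Bp$ cancel against \eqref{eq:pdot}. Since $B^2=\tfrac12\kappa\mu^2vv^\T$, we obtain \eqref{eq:main} with
\[
\M=M-\mu(\dot vv^\T+v\dot v^\T)-\tfrac12\bigl(3+\dot\mu+3H\mu+\kappa\mu^2\bigr)vv^\T .
\]
Substituting \eqref{eq:riccati} and $\dot v=-3Hv-\nabla V$ gives \eqref{eq:mass}. Inserting $p=\dot q-Bq$ in \eqref{eq:poisson2} gives \eqref{eq:inverse}. Because $B$ is symmetric, $p$ may be replaced by $\dot q$ in $\Omega$. The action \eqref{eq:action} has these equations of motion and this symplectic form.

\emph{Step 4: the converse.} Equations \eqref{eq:poisson2} and \eqref{eq:qdot} give the Poisson bracket
\begin{equation}
a^3\{q,\dot q^\T\}=\id+\frac{a^2\Delta}{2\Lambda}\,vv^\T .
\label{eq:kinetic}
\end{equation}
It equals $\id$ only where $\Delta=0$ or $v=0$.
\end{proof}

None of \eqref{eq:q}--\eqref{eq:action} has $H$ or $\dot\sigma$ in a denominator. By Lemma~1, a single action covers the whole background, including any number of bounces, recollapses and stops of the fields. Its kinetic matrix is the identity and its characteristics are luminal, so there is no ghost or gradient instability at any $\ell\geq2$. The large ratio $c_\ell^2$ found at the bounce in \cite{Kravchenko} belongs to the particular variable used there.

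The curvature perturbation $\R=\Phi+Hv\cdot Q/\dot\sigma^2$ is
\begin{equation}
\R=\frac{H\,v\cdot q}{\dot\sigma^2}+(1-H\mu)\Phi .
\label{eq:R}
\end{equation}
At a read-out time $t_*$ with $H>0$ we may impose $\mu(t_*)=1/H(t_*)$. Then $q(t_*)$ is exactly the usual Mukhanov--Sasaki vector, and Lemma~1 guarantees regularity at all earlier times.

\subsection{Adiabatic and entropy projections}

Take two fields and an interval on which $v\neq0$. Let $e_\sigma=v/\dot\sigma$ and $\dot e_\sigma=\omega e_s$, where $e_s$ is the unit normal and $\omega$ is the turn rate. Define a positive function $\tilde H$ by $\dot{\tilde H}=-\kappa\mu\tilde H$, and decompose
\begin{equation}
q=\frac{\dot\sigma}{\tilde H}\,\zeta\,e_\sigma+Q_s\,e_s .
\label{eq:split}
\end{equation}
Here $Q_s=e_s\cdot Q$ is the usual entropy perturbation. If $\mu=1/H$ and $\tilde H=H$ at $t_*$, then $\zeta(t_*)=\R(t_*)$.

\begin{theorembox}{Proposition 1 (Action on turning backgrounds)}
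Up to a total derivative, the Lagrangian of each harmonic is
\begin{equation}
L=\frac{a^3}2\left[\frac{\dot\sigma^2}{\tilde H^2}\Bigl(\dot\zeta^2-\frac\Lambda{a^2}\zeta^2\Bigr)-\frac{4\omega\dot\sigma}{\tilde H}\,\dot\zeta Q_s+\dot Q_s^2-\Bigl(\frac\lambda{a^2}+M_{ss}-\omega^2\Bigr)Q_s^2\right],
\label{eq:turning}
\end{equation}
where $M_{ss}=e_s\cdot Me_s$. The exact equation for turn-sourced transfer is
\begin{equation}
\dot\zeta=\frac{2\tilde H\omega}{\dot\sigma}Q_s-\frac{2\tilde H\Lambda}{a^2\dot\sigma^2}\Phi .
\label{eq:transfer}
\end{equation}
\end{theorembox}

\begin{proof}
Put $Z=v/\tilde H$ and $\mathcal N=\M+3K/a^2$. By \eqref{eq:jacobi}, the pair $(q,p)=(v,\dot v)/\tilde H$ solves \eqref{eq:qdot} and \eqref{eq:pdot} with $\Delta=0$ and $\lambda=3K$. Hence $\ddot Z+3H\dot Z+\mathcal NZ=0$. For $q=\zeta Z+q_\perp$ with $q_\perp\cdot Z=0$, it follows that
\begin{align*}
a^3\bigl(|\dot q|^2-q\cdot\mathcal Nq\bigr)={}&a^3\bigl(|Z|^2\dot\zeta^2-4\dot\zeta\,\dot Z\cdot q_\perp+|\dot q_\perp|^2-q_\perp\cdot\mathcal Nq_\perp\bigr)\\
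&+\frac d{dt}\bigl[a^3\zeta\,\dot Z\cdot(\zeta Z+2q_\perp)\bigr].
\end{align*}
Now use $\dot Z\cdot e_s=\omega\dot\sigma/\tilde H$, $|\dot q_\perp|^2=\dot Q_s^2+\omega^2Q_s^2$ and $e_s\cdot\M e_s=M_{ss}$. Adding the remaining term $-a\Lambda|q|^2$ gives $2L$. Substituting \eqref{eq:split} in \eqref{eq:inverse} gives \eqref{eq:transfer}.
\end{proof}

Equation \eqref{eq:turning} is the flat-space two-field action with $H$ replaced by $\tilde H$, and with $k^2$ replaced by $\Lambda$ in the adiabatic term and by $\lambda$ in the entropy term. The function $\tilde H$ does not vanish at the bounce.

\subsection{Analytic cross-checks}

\emph{Flat space.} The algebra above also applies, mode by mode, for $K=0$ and $K=-1$. For $K=0$ and $\mu=1/H$, the last coefficient in \eqref{eq:mass} is $3-\kappa/H^2$. This gives the standard matrix $\M=M-a^{-3}\frac d{dt}(a^3vv^\T/H)$ of \cite{SasakiStewart}.

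\emph{The known closed-space action.} For $K\neq0$, the choice $\mu=1/H$ has $\Delta=K/(aH)^2$. The eigenvalue of \eqref{eq:kinetic} along $v$ is then $1+K\kappa/(\Lambda H^2)$. Its inverse is the non-local kinetic factor of \cite{Akama,Handley}, denoted $\Xi_\ell$ in \cite{Kravchenko}.

\emph{The Einstein static universe.} Take one field with $V=2$, $a=1$ and $\kappa=1$, so that $H$ vanishes identically. Lemma~2 gives $\ddot\Phi+(\lambda-4)\Phi=0$ directly. The slicing function $\mu=1$ gives $\M=-4$, in agreement. The slicing function $\mu=-\tanh t$ gives $\M=-4+2\,\mathrm{sech}^2t$. Its solutions are $(ik-\tanh t)e^{ikt}$ with $k^2=\lambda-4$, so the frequency is the same.

\section{Quantum States and Power Spectra}
\label{sec:spectra}

From now on $K=1$, and $\|\cdot\|$ is the operator norm.

\subsection{A finite-time vacuum and bounds at every harmonic}
\label{subsec:vacuum}

With $\Pi=a^3\dot q$, introduce the canonical pair
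\begin{equation}
x=\frac{\lambda aq+H\Pi}{\sqrt{n\lambda}},\qquad y=\frac{n\,\Pi}{a\sqrt{n\lambda}} .
\label{eq:xy}
\end{equation}
Let $|t_i\rangle$ be the ground state of $|x|^2+|y|^2$ at time $t_i$. It is defined on every slice of every background, turning or not. In de Sitter space with $\M=0$, the pair $(x,y)$ rotates rigidly, by \eqref{eq:xydot} below. In that case $|t_i\rangle$ is independent of $t_i$ and is the Euclidean vacuum \cite{Chernikov} for these harmonics.

With the measure used in \cite{Kravchenko}, the power-spectrum matrix is
\[
\mathcal P=\frac{n\lambda}{2\pi^2}\langle qq^\T\rangle .
\]
We also write $\nu^2=H^2+n^2/a^2$.

\begin{theorembox}{Theorem 2 (Spectral bounds)}
Let $\ell\geq2$, and suppose that $a|H|\leq n$ on $[t_i,t_x]$. This interval may contain bounces. Put
\[
J=\int_{t_i}^{t_x}a\bigl(\kappa+\tfrac94\|\M\|\bigr)\,dt .
\]
(i) The variances of any linear observable of this harmonic, at any time, in the states $|t_i\rangle$ and $|t_x\rangle$ have a ratio between $e^{-J/n}$ and $e^{J/n}$. The Bogoliubov matrix relating the two states obeys $\|\beta\|\leq\sinh(J/2n)$.

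\smallskip
(ii) Let $t_*\geq t_x$. If $t_*>t_x$, suppose that $aH\geq n$ and $2\kappa+\|\M\|<H^2$ on $[t_x,t_*]$. Then, in the state $|t_i\rangle$,
\begin{equation}
e^{-\D}\,\id\leq\frac{4\pi^2\,\mathcal P(t_*)}{\nu^2(t_*)}\leq e^{\D}\,\id,\qquad
\D=\frac Jn+\int_{t_x}^{t_*}\frac{2\kappa+\sqrt2\,\|\M\|}{H}\,dt .
\label{eq:bound}
\end{equation}
If $\M$ is block diagonal, both statements hold for each block with its own norm.
\end{theorembox}

The proof is in Appendix~\ref{app:bounds}. To read off the usual spectra for two fields, choose $\mu(t_*)=1/H(t_*)$ and assume $\dot\sigma(t_*)\neq0$. By \eqref{eq:R}, $\R$ and $\mathcal S=HQ_s/\dot\sigma$ are then orthogonal components of $Hq/\dot\sigma$. Both of their powers lie within a factor $e^{\pm\D}$ of $H^2\nu^2/(4\pi^2\dot\sigma^2)$, and
\begin{equation}
e^{-2\D}\leq\frac{P_{SS}}{P_\R}\leq e^{2\D},\qquad
\frac{|P_{\R S}|}{\sqrt{P_\R P_{SS}}}\leq\tanh\D .
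\end{equation}
The second estimate is Wielandt's inequality for a positive matrix with condition number at most $e^{2\D}$. The turn rate appears nowhere in these bounds. It can be arbitrarily large, as it is when the fields nearly stop, while $\D$ stays small.

\subsection{Hadamard states}

A Gaussian state with vector $|0\rangle$ is Hadamard when the Hilbert-space-valued distribution $q|0\rangle$ has its wave front set in one half of the null cone, namely the half selected by the ground state on a static spacetime \cite{SVW}. For vector-valued Klein--Gordon fields, this property propagates from a neighbourhood of a Cauchy surface to the whole spacetime \cite{SahlmannVerch}.

\begin{theorembox}{Proposition 2 (Hadamard states)}
For any $t_i$ and $\delta>0$ there is a pure, $SO(4)$-invariant Gaussian Hadamard state whose variances lie within a factor $e^{\pm\delta}$ of those of $|t_i\rangle$ at every $\ell\geq2$. Whether a state is Hadamard does not depend on the slicing function.
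\end{theorembox}

\begin{proof}
We use the deformation argument of \cite{FNW}. In conformal time, $u=aq$ obeys
\[
u''-D^2u+(1+U)u=0,\qquad U=a^2\M-a''/a-1 .
\]
Consider this equation on all harmonics. Multiply $U$ by a smooth function that vanishes near one slice and equals one near a later slice. Start in the ground state on the first slice and evolve to the second. Use the result as Cauchy data for the true equation. By propagation, this state is Hadamard. It is a product over harmonics, and removing $\ell=0,1$ changes its two-point function only by a smooth term.

On a compact interval, both evolutions act on $(\sqrt n\,u,u'/\sqrt n)$ as rotations up to $O(1/n)$, by Gr\"onwall's inequality. The pair \eqref{eq:xy} differs from this pair by a matrix $\id+O(1/n)$. The variances therefore agree with those of $|t_i\rangle$ up to a factor $1+O(1/n)$. Replacing the state by $|t_i\rangle$ on finitely many harmonics is another smooth change, and it gives the first claim.

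Now let $q_1$ and $q_2$ correspond to two slicing functions. Then $q_2=q_1+(\mu_2-\mu_1)v\Phi$. By \eqref{eq:inverse}, $(D^2+3)q_2$ is a differential operator applied to $q_1$. The wave front set of $q_2|0\rangle$ lies in the null cone, because $q_2$ solves a wave equation. The operator $D^2+3$ is elliptic at every null covector. Hence $\mathrm{WF}(q_2|0\rangle)\subset\mathrm{WF}(q_1|0\rangle)$, and the same holds with the indices exchanged.
\end{proof}

The bound \eqref{eq:bound} therefore also holds in a Hadamard state, with $\D+\delta$ in place of $\D$.

\subsection{The Starobinsky-plateau bounce}

The fiducial model of \cite{Kravchenko} has
\[
G_{ab}=\mathrm{diag}\bigl(1,(1+e^{-2\phi})^{-1}\bigr),\qquad
V=V_0\bigl(1-e^{-\sqrt{2/3}\,\phi}\bigr)^2+\tfrac12m_\chi^2\chi^2,
\]
with $V_0=10^{-10}$ and $m_\chi=10^{-6}$. Let $H_{\rm inf}^2=V_0/3$. The solution starts at $t=0$ in contraction, with $\phi=10$, $\dot\phi=\chi=\dot\chi=0$ and $a=1.8/H_{\rm inf}$.

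\begin{theorembox}{Theorem 3 (Fiducial bounce)}
Let $t_*$ be any time before $\phi$ first reaches $9.9$ at which $\dot a\geq20$. Choose $\mu(t_*)=1/H(t_*)$ and $t_i=0$.

\smallskip
(i) For every $\ell\geq2$, the inflaton block obeys \eqref{eq:bound} with
\begin{equation}
\D\leq0.0055+0.00256\,N_\ell .
\label{eq:Dplateau}
\end{equation}
Here $N_\ell$ is the number of e-folds from $aH=n$ to $t_*$, and $N_\ell=0$ if the mode has not yet exited.

\smallskip
(ii) From $t=0$, through the bounce, until $\dot a=1.5$, one has $J<0.011$ for the inflaton and $J<0.21$ for the spectator.
\end{theorembox}

Appendix~\ref{app:plateau} proves the theorem and the following three consequences.

\paragraph{Amplitudes.}
Four e-folds after the exit time $aH=\sqrt\lambda$, for every $2\leq\ell\leq10^7$,
\begin{equation}
\left|\frac{P_\R}{H^4/(4\pi^2\dot\phi^2)}-1\right|<0.017,\qquad
\left|\frac{r}{16\,(\kappa/H^2)\,(n^2-3)/(n^2-1)}-1\right|<0.017 .
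\label{eq:amplitudes}
\end{equation}
The tensor-to-scalar ratio $r$ uses the tensor convention of \cite{Kravchenko}, with the tensor modes also prepared in the vacuum of \S\ref{subsec:vacuum}. For orientation, slow roll at $\phi=10$ gives $H^4/(4\pi^2\dot\phi^2)\approx3.9\times10^{-6}$. The reporting state of \cite{Kravchenko} gives $3.896\times10^{-6}$ at $\ell=60$.

\paragraph{Lowest harmonics.}
Four e-folds after the exit of $\ell=2$, the slope between $\ell=2$ and $\ell=3$, taken with respect to $\ln\sqrt\lambda$, obeys
\begin{equation}
|n_s^{\rm curv}-1|<0.11 .
\label{eq:slope}
\end{equation}
The two states of \cite{Kravchenko}, read off at a later time, give $0.862$ and $4.172$. Equation \eqref{eq:slope} shows that passage through this bounce does not by itself force a strong tilt.

\paragraph{High harmonics.}
By Theorems~2(i) and~3(ii), preparing the vacuum before the bounce instead of after it changes every linear variance by a factor of at most $e^{0.21/n}$. This holds at all later times. It covers the CMB pivot, which \cite{Kravchenko} places at $\ell\sim10^{1116}$, beyond numerical reach. There the relative change is of order $10^{-1116}$ or less.

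\section{Discussion and Conclusions}
\label{sec:conclusions}

\subsection{Summary of results}

On every closed FRW background of every Einstein--sigma model, the scalar perturbations with $\ell\geq2$ are canonically equivalent to Klein--Gordon fields with the mass matrix \eqref{eq:mass}. The equivalence requires one background function, shared by all harmonics, and that function exists globally. The finite-grid continuation of \cite{Kravchenko} thus becomes a theorem for all such harmonics and all trajectories. The same construction supplies the reduced action with turns, Hadamard states, and spectra with explicit error bounds.

\subsection{Limitations and open questions}

\begin{enumerate}
\item \textbf{Linear order.} We make no statement about cubic interactions, strong coupling or the bispectrum.
\item \textbf{Monopole and dipole.} The harmonics $\ell=0,1$ are not treated. The reconstruction \eqref{eq:inverse} is singular at $\ell=1$.
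\item \textbf{Choice of state.} The Hadamard condition leaves any finite set of harmonics free. Equations \eqref{eq:amplitudes} and \eqref{eq:slope} are statements about the specified vacuum.
\item \textbf{Constants.} The bounds are not claimed to be sharp. We have evaluated them only on the fiducial background. On other trajectories, $J$ and $\D$ are background integrals that remain to be computed and need not be small.
\item \textbf{Global history.} We do not address geodesic completeness, anisotropic dynamics or reheating.
\end{enumerate}

\appendix

\section{Proof of the spectral bounds}
\label{app:bounds}

\paragraph{Energy identity.}
Let $f=a^3\M q/\sqrt{n\lambda}$. Using \eqref{eq:main} and $\dot H=a^{-2}-\kappa$, the pair \eqref{eq:xy} obeys
\begin{equation}
\dot x=\Bigl(\frac na-\frac{a\kappa}n\Bigr)y-Hf,\qquad \dot y=-\frac na\,x-\frac na\,f .
\label{eq:xydot}
\end{equation}
For a real classical solution, put
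\[
E=|x|^2+|y|^2,\qquad X=\frac nax-Hy=\sqrt{n\lambda}\,q,\qquad Y=Hx+\frac nay .
\]
Then $|X|^2+|Y|^2=\nu^2E$, and
\begin{equation}
\dot E=-\frac{2a\kappa}n\,x\cdot y-2\,Y\cdot f .
\label{eq:Edot}
\end{equation}

\paragraph{Inside the Hubble radius.}
We have $2|x\cdot y|\leq E$ and $2|Y\cdot f|\leq a^3\|\M\|\nu^2E/(n\lambda)$. If $a|H|\leq n$, then $a^2\nu^2\leq2n^2$. Also $n^2/\lambda\leq9/8$. Therefore
\begin{equation}
|\dot E|\leq\frac an\bigl(\kappa+\tfrac94\|\M\|\bigr)E .
\label{eq:inside}
\end{equation}
Every linear observable has the form
\[
\Omega(q,\psi)=x\cdot y_\psi-y\cdot x_\psi
\]
for some real classical solution $\psi$. Its variance in the state $|t\rangle$ is $\tfrac12E[\psi](t)$. Integrating \eqref{eq:inside} proves the first claim of (i). It also shows that the singular values of the symplectic evolution of $(x,y)$ lie in $[e^{-J/2n},e^{J/2n}]$. The singular values of $\beta$ are the absolute values of the hyperbolic sines of their logarithms, which gives the second claim.

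\paragraph{Outside the Hubble radius.}
Fix a unit vector $e$. The observable $e\cdot q(t_*)$ corresponds to the solution with $\psi(t_*)=0$ and $a^3\dot\psi(t_*)=e$. For this solution $E(t_*)=\nu^2(t_*)/(n\lambda)$. Hence
\begin{equation}
e\cdot\mathcal P(t_*)e=\frac{\nu^2(t_*)}{4\pi^2}\,\frac{E(t_i)}{E(t_*)} .
\label{eq:dual}
\end{equation}

We claim that $F=|\dot\psi|^2-4H^2|\psi|^2$ is positive on $[t_x,t_*]$. It is positive at $t_*$. At a zero of $F$ we have $|\dot\psi|=2H|\psi|\neq0$. Equation \eqref{eq:main} and $-\dot H\leq\kappa$ then give
\begin{align*}
\dot F&\leq-6H|\dot\psi|^2+2\Bigl(\frac\lambda{a^2}+\|\M\|+4H^2\Bigr)|\psi||\dot\psi|+8H\kappa|\psi|^2\\
&=4H|\psi|^2\Bigl(\frac\lambda{a^2}+\|\M\|+2\kappa-2H^2\Bigr)<0 .
\end{align*}
This is impossible at the last zero before $t_*$, which proves the claim.

Put $\Pi=a^3\dot\psi$ and $\xi=n^2/(aH)^2\leq1$. The claim gives $\lambda a|\psi|\leq\tfrac12\xi H|\Pi|$, so
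\[
n\lambda E\geq H^2|\Pi|^2\bigl[(1-\xi/2)^2+\xi\bigr]\geq H^2|\Pi|^2 .
\]
It follows that
\[
\frac an|y|=\frac{|\Pi|}{\sqrt{n\lambda}}\leq\frac{\sqrt E}H,\qquad
|f|\leq\frac{\|\M\|\sqrt E}{2H^2},\qquad |Y|\leq\nu\sqrt E\leq\sqrt2\,H\sqrt E .
\]
Inserting these in \eqref{eq:Edot} gives $|\dot E|\leq(2\kappa+\sqrt2\|\M\|)E/H$ on $[t_x,t_*]$. Together with \eqref{eq:inside} and \eqref{eq:dual}, this proves (ii). If $\M$ is block diagonal, the argument applies to each block separately. \qed

\section{Estimates on the fiducial trajectory}
\label{app:plateau}

Measure $t$ and $a$ in units of $H_{\rm inf}^{-1}$. On $\chi=0$ the potential is $V=3(1-w)^2$, where $w=e^{-\sqrt{2/3}\,\phi}$. Write $s=\dot a$ and $c=0.999$.

\paragraph{Background.}
Consider the maximal interval, starting at $t=0$, on which $\phi>9.9$ and $|\dot\phi|<5\times10^{-3}$. There $a^3\dot\phi$ decreases from zero, so $\phi\leq10$ and $2.8\times10^{-4}<w<3.1\times10^{-4}$. Consequently
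\[
0<V'\leq1.52\times10^{-3},\qquad |V''|\leq4w\leq1.24\times10^{-3}.
\]
Both $\ddot a/a=(V-2\kappa)/3$ and $(1+s^2)/a^2=(V+\kappa)/3$ lie in $[c,1]$. Thus
\begin{equation}
\dot s\geq ca,\qquad 1+s^2\leq a^2\leq\frac{1+s^2}c,\qquad s(0)>-1.5 .
\label{eq:s}
\end{equation}
Using $s$ as the integration variable,
\[
|\dot\phi|=\frac1{a^3}\int_0^ta^3V'\,dt'\leq\frac{1.52\times10^{-3}}{c^2}\,\frac{2.625+s+s^3/3}{(1+s^2)^{3/2}} .
\]
The last fraction is at most $(2.625+|s|)/\sqrt{1+s^2}\leq\sqrt{2.625^2+1}<2.81$. Hence
\[
|\dot\phi|<4.3\times10^{-3},\qquad \kappa<10^{-5}.
\]
The interval can therefore end only when $\phi$ reaches $9.9$, which takes a time greater than $23$. By \eqref{eq:s}, $\mathrm{arsinh}\,s\geq ct-1.2$, so $s>10^9$ at $t=23$. This range includes the time four e-folds after exit for every $\ell\leq10^7$.

\paragraph{Mass matrix.}
Let $\vartheta=\mathrm{arccot}\,s\in(0,2.554)$. Since $s_*\geq20$, we have $1/s_*\leq\vartheta_*/c$. Equations \eqref{eq:mubound} and \eqref{eq:s} give
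\[
0<\frac\mu a\leq\frac1{s_*}+\frac1c\int_s^{s_*}\frac{ds'}{1+s'^2}\leq\frac\vartheta c .
\]
It follows that
\[
\mu\leq c^{-3/2}\frac\vartheta{\sin\vartheta}<4.62,\qquad |H\mu|\leq\frac{|\vartheta\cot\vartheta|}c<3.84 .
\]
The matrix $\M$ is diagonal on this trajectory. From \eqref{eq:mass},
\[
|\M_{\phi\phi}|\leq1.24\times10^{-3}+2(4.62)(4.3\times10^{-3})(1.52\times10^{-3})+16.4\,(4.3\times10^{-3})^2<1.61\times10^{-3}.
\]
In these units $m_\chi^2=0.03$. The field-space metric differs from the flat one by less than $3\times10^{-9}$, and its derivatives are of the same order. Hence $|\M_{\chi\chi}|<0.031$.

\paragraph{Proof of Theorem 3.}
For the inflaton, $\kappa+\tfrac94\|\M\|<3.64\times10^{-3}$. Up to $s=n$, equation \eqref{eq:s} gives
\[
\frac1n\int a\,dt\leq\frac{n+1.5}{cn}<1.502 ,
\]
so $J/n<0.0055$. For $s\geq n\geq3$ we have $H^2\geq c-a^{-2}\geq0.899$, and the hypothesis of Theorem~2(ii) holds. Each e-fold then adds at most
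\[
\frac{2\times10^{-5}+\sqrt2\times1.61\times10^{-3}}{0.899}<0.00256
\]
to $\D$. This proves (i). On $|s|\leq1.5$ we have $\int a\,dt\leq3/c$, and the two mass bounds give (ii). \qed

\paragraph{Consequences.}
Four e-folds after $s=\sqrt\lambda$ we have $N_\ell\leq4$, so $\D<0.0158$. At that time $a\geq e^4n$, which gives
\[
1\leq\frac{\nu^2}{H^2}=1+\frac{n^2}{s^2}<1.0004 .
\]
This proves the first bound in \eqref{eq:amplitudes}.

Each canonically normalised tensor polarisation obeys \eqref{eq:main} with $\M=0$. The same estimates give $\D<2\times10^{-4}$ for it. In the convention of \cite{Kravchenko}, the tensor power is $8(n^2-3)/(n^2-1)$ times the corresponding $\mathcal P$. The factor $\nu^2$ cancels in $r$, and the second bound in \eqref{eq:amplitudes} follows.

Finally, four e-folds after the exit of $\ell=2$, both $\ell=2$ and $\ell=3$ have $N_\ell\leq4$. Their values of $\ln\nu^2$ differ by at most $7/s^2<3\times10^{-4}$. Therefore
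\[
|n_s^{\rm curv}-1|\leq\frac{2(0.0158)+0.0003}{\tfrac12\ln(15/8)}<0.11 ,
\]
which is \eqref{eq:slope}.

\begin{thebibliography}{99}
\bibitem{Kravchenko} O.~Kravchenko, \emph{Covariant two-field perturbations through a curvature-driven bounce in closed FRW cosmology}, arXiv:2511.18522, version 5.
\bibitem{GordonTurok} C.~Gordon and N.~Turok, Phys.\ Rev.\ D \textbf{67}, 123508 (2003).
\bibitem{MartinPeter} J.~Martin and P.~Peter, Phys.\ Rev.\ D \textbf{68}, 103517 (2003).
\bibitem{Easson} D.~A.~Easson, \emph{Geodesically complete curvature-bounce inflation}, arXiv:2604.27103.
\bibitem{Huang} Q.~Huang, \emph{Analytical primordial power spectra from a potential dominated pre-inflationary bounce in a closed universe}, arXiv:2605.04755.
\bibitem{Bonga} B.~Bonga, B.~Gupt and N.~Yokomizo, JCAP \textbf{10} (2016) 031.
\bibitem{Akama} S.~Akama and T.~Kobayashi, Phys.\ Rev.\ D \textbf{99}, 043522 (2019).
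\bibitem{Handley} W.~Handley, Phys.\ Rev.\ D \textbf{100}, 123517 (2019).
\bibitem{Garriga} J.~Garriga, X.~Montes, M.~Sasaki and T.~Tanaka, \emph{Canonical quantization of cosmological perturbations in the one-bubble open universe}, arXiv:astro-ph/9706229.
\bibitem{KLT} A.~Khvedelidze, G.~Lavrelashvili and T.~Tanaka, \emph{On cosmological perturbations in FRW model with scalar field and false vacuum decay}, arXiv:gr-qc/0001041.
\bibitem{Koehn} M.~Koehn, G.~Lavrelashvili and J.-L.~Lehners, \emph{Towards a solution of the negative mode problem in quantum tunnelling with gravity}, arXiv:1504.04334.
\bibitem{Letey} M.~I.~Letey, Z.~Shumaylov, F.~J.~Agocs, W.~J.~Handley, M.~P.~Hobson and A.~N.~Lasenby, \emph{Quantum initial conditions for curved inflating universes}, arXiv:2211.17248.
\bibitem{SasakiStewart} M.~Sasaki and E.~D.~Stewart, Prog.\ Theor.\ Phys.\ \textbf{95}, 71 (1996).
\bibitem{GNvT} S.~Groot Nibbelink and B.~J.~W.~van Tent, Class.\ Quantum Grav.\ \textbf{19}, 613 (2002).
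\bibitem{Gordon} C.~Gordon, D.~Wands, B.~A.~Bassett and R.~Maartens, Phys.\ Rev.\ D \textbf{63}, 023506 (2001).
\bibitem{KodamaSasaki} H.~Kodama and M.~Sasaki, Prog.\ Theor.\ Phys.\ Suppl.\ \textbf{78}, 1 (1984).
\bibitem{LeeWald} J.~Lee and R.~M.~Wald, J.\ Math.\ Phys.\ \textbf{31}, 725 (1990).
\bibitem{Chernikov} N.~A.~Chernikov and E.~A.~Tagirov, Ann.\ Inst.\ H.\ Poincar\'e A \textbf{9}, 109 (1968).
\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, J.\ Math.\ Phys.\ \textbf{43}, 5514 (2002).
\bibitem{SahlmannVerch} H.~Sahlmann and R.~Verch, Rev.\ Math.\ Phys.\ \textbf{13}, 1203 (2001).
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Ann.\ Phys.\ \textbf{136}, 243 (1981).
\end{thebibliography}

\end{document}
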